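\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cond}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]

\begin{document}

\title[Critical states with Joule heating]{Critical-state quasi-variational inequalities with Joule heating: global solutions and flux jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study evolution problems with a constraint $|Lu|\le g(\theta)$ on the derivatives, where the temperature $\theta$ is driven by the heat that the constraint itself dissipates. For $L=\nabla$ and decreasing $g$ this is Bean's model of a superconducting cylinder with Joule heating. We prove that it has global solutions with bounded electric field, in any smooth cross-section, under an explicit condition of adiabatic type. In discs this condition is necessary up to a numerical factor: beyond the flux jump threshold there is no solution with continuous temperature. The proof rests on an $L^\infty$ estimate for the Lagrange multiplier of a constraint $|\nabla u|\le\gamma(x,t)$ which uses a lower bound for $\partial_t\gamma-\kappa\Delta\gamma$ instead of bounds for the derivatives of $\gamma$. For nondecreasing $g$ we obtain global weak solutions for large data and general $L$, including the three-dimensional curl and thick fluids.
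\end{abstract}

\maketitle

\section{Introduction}

Bean's critical state model \cite{Bean} describes a hard superconductor by two rules: the current density never exceeds a critical value, and an electric field appears only where that value is attained. Soon after its introduction, Wipf \cite{Wipf} and Swartz and Bean \cite{SB} analysed a thermal instability of this state. Moving flux produces heat, heat lowers the critical current, and more flux is set in motion. The resulting \emph{flux jumps} are a main reason why superconducting wires are made of fine filaments. The stability criteria in use come from linearisation around special states (see \cite{MR} and \cite{RSGJ}).

Prigozhin \cite{Pri} wrote the isothermal model as a variational inequality with a constraint on the gradient or the curl. Thresholds depending on the solution lead to quasi-variational inequalities, solved in the scalar case in \cite{RS00} and \cite{BP}. Miranda, Rodrigues and Santos \cite{MRS} proved existence for general constraints $|L\bs u|\le G[\bs u]$, with $G$ compact with values in $\C([0,T];L^\infty(\Omega))$. One of their applications is a threshold depending on the temperature (see also \cite{AS10} and \cite{RS19}), with a heat source that is an affine function of $\bs u$ and $L\bs u$. The Joule source is not of this kind. It is proportional to the Lagrange multiplier of the constraint, whose nature is left as an open question in \cite{MRS}, and the energy balance controls it only in $L^1$.

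Here we treat the coupling through the Joule source. For a long cylinder of cross-section $\Omega$ in a parallel field, the system is
\begin{subequations}\label{P}
\begin{align}
\label{Pa}&\partial_tu-\dv(\lambda\nabla u)=f,\\
\label{Pb}&|\nabla u|\le g(\theta),\qquad\lambda\ge0,\qquad\lambda\big(g(\theta)-|\nabla u|\big)=0,\\
\label{Pc}&\partial_t\theta-\kappa\Delta\theta=\lambda|\nabla u|^2,
\end{align}
\end{subequations}
with $u=0$ and $\partial_n\theta+\alpha\theta=0$ on $\partial\Omega$. We prove three results about it.
\begin{enumerate}
\item For a decreasing concave law $g$, there is a global solution with bounded multiplier under an explicit stability condition (Theorem \ref{A}). The condition holds in all sufficiently thin samples, whatever their shape and the ramp rate $f$. For convex sections of inradius $r$, slow ramps and adequate cooling, it reduces to $g(0)\sup|g'|\,r^2\le\frac1{24}$.
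\item In a disc with $g(0)|g'(0)|\,r^2>5.79$, no solution with continuous temperature starts from the critical state, however slow the ramp (Theorem \ref{Cthm}).
\item For a nondecreasing law no smallness is needed, and $\nabla$ may be replaced by any operator $L$ (Theorem \ref{D}).
\end{enumerate}
To our knowledge, these are the first existence theorems for the critical state model with Joule heating. In \cite{You} the temperature is prescribed, and \cite{CR} studies a one-dimensional model with finite resistivity, which has no constraint.

The difficulty in the first result is a loss of derivatives. The multiplier of a constraint $|\nabla u|\le\gamma$ is a transport density \cite{EG,BB}: flux moves along geodesics of the metric $\gamma^2|dx|^2$, and is focused by its curvature. Accordingly, the known estimates are for constant $\gamma$ \cite{DEP}, or for regular $\gamma$ with sign conditions on its derivatives \cite{San,AS17}. In \eqref{P} the curvature involves $D^2\theta$, which need not be bounded even when $\lambda$ is. The feedback is a real one, since a warm line attracts flux and so becomes warmer. It lies behind the fingering instability of \cite{RSGJ}.

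We show that the focusing can be paired with the time variation of the threshold, so that only $\partial_t\gamma-\kappa\Delta\gamma$ remains, and this quantity is controlled by \eqref{Pc}. The outcome is a bound for $(\lambda-\kappa)^+$ which holds for merely continuous thresholds (Theorem \ref{B}). The cancellation is of the type known for the distance function under Ricci and super Ricci flows \cite[Lemma 8.3]{Per}, \cite{MT}. To exploit it we use Klartag's needle decomposition \cite{Kla}. We do not prove uniqueness for \eqref{P}, and the case of a decreasing law with the three-dimensional curl remains open.

The results are stated in Section 2 and specialised to superconductors and thick fluids in Section 3. Section 4 contains the estimate for the multiplier. Existence and nonexistence for decreasing laws are proved in Section 5, and nondecreasing laws are treated in Section 6.

\section{Assumptions and main results}

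Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded domain with outer normal $n$ and inradius $r$. We write $Q_t=\Omega\times(0,t)$ and $\Sigma_T=\partial\Omega\times(0,T)$, and $\kappa$, $\alpha$ are positive constants.

\begin{cond}\label{data}
The boundary $\partial\Omega$ is of class $\C^\infty$ and $f\in L^\infty\big(0,T;W^{1,\infty}(\Omega)\big)$.
\end{cond}

\begin{cond}\label{law}
The function $g:[0,\infty)\to\R$ is nonincreasing, $g_0=g(0)>0$ and, for some $\beta>0$, $g$ is concave and $\beta$-Lipschitz on $[0,\frac{g_0}{2\beta}]$.
\end{cond}

The usual laws $g_0(1-\theta/\theta_c)^+$ and $g_0(1-\theta^2/\theta_c^2)^+$ are included.

For a positive $\gamma\in\C(\overline\Omega)$, let $\K_\gamma$ be the set of Lipschitz functions $v$ with $v=0$ on $\partial\Omega$ and $|\nabla v|\le\gamma$. Given a positive $\gamma\in\C(\overline Q_T)$ and $u_0\in\K_{\gamma(0)}$, consider the problem of finding $u\in\C([0,T];L^2(\Omega))$ and $\lambda\in L^1(Q_T)$ such that
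\begin{equation}\label{LM}
\left\{\begin{array}{l}
u(t)\in\K_{\gamma(t)},\qquad\lambda\ge0,\qquad\lambda(\gamma-|\nabla u|)=0,\vspace{2mm}\\
\displaystyle\int_\Omega(u(t)-u_0)v+\int_{Q_t}\lambda\nabla u\cdot\nabla v=\int_{Q_t}fv,
\end{array}\right.
\end{equation}
for all $t\in[0,T]$ and all $v\in\C^1(\overline\Omega)$ vanishing on $\partial\Omega$.

A \emph{solution} of \eqref{P} with initial data $(u_0,\theta_0)$ is a triple $(u,\lambda,\theta)$ such that $0\le\theta\in\C(\overline Q_T)$, the pair $(u,\lambda)$ satisfies \eqref{LM} with $\gamma=g(\theta)$, and
\begin{equation}\label{heat}
\int_\Omega(\theta(t)-\theta_0)\varphi=\int_{Q_t}\big(\kappa\theta\Delta\varphi+\lambda|\nabla u|^2\varphi\big)
\end{equation}
for all $t\in[0,T]$ and all $\varphi\in\C^2(\overline\Omega)$ with $\partial_n\varphi+\alpha\varphi=0$.

Let $H$ be the sum of the principal curvatures of $\partial\Omega$, positive for a ball. For $0<\gamma_*\le\gamma^*$ set
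\[
A(\gamma_*,\gamma^*)=\operatorname*{ess\,sup}_{\Sigma_T}\big(|f|+\kappa\gamma^*H^--\kappa\gamma_*H^+\big)^+ .
\]
Let $Z$ solve $-\Delta Z=1$ in $\Omega$, $\partial_nZ+\alpha Z=0$ on $\partial\Omega$, and define
\begin{equation}\label{M}
\begin{aligned}
m_0&=2rA\big(\tfrac{g_0}2,g_0\big)+2r^2\|\nabla f\|_\infty+\frac{\kappa g_0}{6(d-1)},\\
M&=\kappa g_0+m_0\exp\Big(4\sqrt{\tfrac{(d-1)m_0}{\kappa g_0}}\Big).
\end{aligned}
\end{equation}
These numbers do not depend on $\beta$, and they depend on $T$ only through the bounds for $f$.

\begin{thm}\label{A}
Let Assumptions \ref{data} and \ref{law} hold, and let $0\le\theta_0\in\C(\overline\Omega)$. If
\begin{equation}\label{stab}
12(d-1)\beta Mr^2\le\kappa\qquad\text{and}\qquad\|\theta_0\|_\infty+\frac{g_0M}{\kappa}\|Z\|_\infty\le\frac{g_0}{2\beta},
\end{equation}
then, for every $u_0\in\K_{g(\theta_0)}$, problem \eqref{P} has a solution on $[0,T]$ with
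\[
\lambda|\nabla u|\le M\qquad\text{and}\qquad g(\theta)\ge\tfrac12g_0\qquad\text{in }Q_T.
\]
\end{thm}

A restriction on $\beta$ cannot be avoided.

\begin{thm}\label{Cthm}
Let $\Omega$ be the ball $\{|x|<r\}$ and $\Lambda_1$ its first Dirichlet eigenvalue. Let $g$ be continuous, with $g(0)=g_0>0$ and $g'(0)=-\beta$. Let $f$ be a positive constant, $u_0=g_0(r-|x|)$ and $\theta_0=0$. If
\[
\beta g_0>\Lambda_1,
\]
then problem \eqref{P} has no solution on any interval $[0,T]$, $T>0$.
\end{thm}

Theorem \ref{A} is derived from the following result on the variational problem, which requires no smallness.

\begin{thm}\label{B}
Let Assumption \ref{data} hold, and let $\gamma\in\C(\overline Q_T)$ with $0<\gamma_*\le\gamma\le\gamma^*$. Suppose that, for some $\eps\ge0$,
\begin{equation}\label{super}
\partial_t\gamma-\kappa\Delta\gamma\ge-\eps\ \text{ in }Q_T,\qquad\partial_n\gamma\ge0\ \text{ on }\Sigma_T,
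\end{equation}
in the sense that $\int_{Q_T}\gamma(\partial_t\varphi+\kappa\Delta\varphi)\le\eps\int_{Q_T}\varphi$ for all $0\le\varphi\in\C^\infty_c(\overline\Omega\times(0,T))$ with $\partial_n\varphi=0$. Set
\[
\ell=\frac{r\gamma^*}{\gamma_*},\qquad m=A(\gamma_*,\gamma^*)\,\ell+\tfrac12\big(\eps+\|\nabla f\|_\infty\big)\ell^2.
\]
Then, for every $u_0\in\K_{\gamma(0)}$, problem \eqref{LM} has a solution with
\begin{equation}\label{bound}
(\lambda-\kappa)\gamma\le m\exp\sqrt{\frac{8(d-1)m}{\kappa\gamma_*}}\qquad\text{a.e. in }Q_T.
\end{equation}
\end{thm}

Our last result concerns the system
\begin{equation}\label{PL}
\left\{\begin{array}{l}
\partial_t\bs u+L^*\big((\nu+\lambda)L\bs u\big)=\bs f,\qquad\partial_t\theta-\kappa\Delta\theta=(\nu+\lambda)|L\bs u|^2,\vspace{1mm}\\
|L\bs u|\le g(\theta),\qquad\lambda\ge0,\qquad\lambda\big(g(\theta)-|L\bs u|\big)=0,
\end{array}\right.
\end{equation}
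with a viscosity $\nu\ge0$ and the same boundary condition for $\theta$.

\begin{cond}\label{gen}
The boundary $\partial\Omega$ is Lipschitz and $L$ is a linear differential operator in $x$. The space $\X$ consists of functions $\bs v\in L^2(\Omega)^N$ with $|L\bs v|\in L^2(\Omega)$ and is complete for the graph norm, and $\HH$ is its closure in $L^2(\Omega)^N$. The function $g:[0,\infty)\to(0,\infty)$ is bounded, Lipschitz and nondecreasing.
\end{cond}

In this generality the heat $\lambda|L\bs u|^2$ is only known to be a measure $\mu$. A \emph{weak solution} of \eqref{PL} consists of $\bs u\in\C([0,T];\HH)\cap L^2(0,T;\X)$, $0\le\theta\in L^1(0,T;W^{1,1}(\Omega))$ and a finite measure $\mu\ge0$ on $\overline Q_T$, with $\bs u(0)=\bs u_0$ and $|L\bs u|\le g(\theta)$, satisfying the three conditions below. First,
\begin{multline}\label{W1}
\int_{Q_T}\big(\kappa\nabla\theta\cdot\nabla\varphi-\theta\,\partial_t\varphi\big)+\kappa\alpha\int_{\Sigma_T}\theta\varphi\\
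=\int_\Omega\theta_0\varphi(0)+\nu\int_{Q_T}|L\bs u|^2\varphi+\int\varphi\,d\mu
\end{multline}
for all $\varphi\in\C^1(\overline Q_T)$ with $\varphi(T)=0$. Second,
\begin{multline}\label{W2}
\int_{Q_T}(\partial_t\bs v-\bs f)\cdot(\bs v-\bs u)+\nu\int_{Q_T}L\bs u\cdot L(\bs v-\bs u)+\int\varphi\,d\mu\\
\ge\frac12\int_\Omega|\bs v(T)-\bs u(T)|^2-\frac12\int_\Omega|\bs v(0)-\bs u_0|^2
\end{multline}
for all $\varphi\in\C(\overline Q_T)$ and $\bs v\in H^1(0,T;\HH)\cap L^2(0,T;\X)$ with $|L\bs v|\le(1+\varphi)g(\theta)$. Third,
\begin{equation}\label{W3}
\frac12\int_\Omega|\bs u(T)|^2+\nu\int_{Q_T}|L\bs u|^2+\mu(\overline Q_T)=\frac12\int_\Omega|\bs u_0|^2+\int_{Q_T}\bs f\cdot\bs u.
\end{equation}
For $\varphi=0$, \eqref{W2} is a weak quasi-variational inequality as in \cite{MRS}. Letting $\varphi$ vary makes $\mu$ a multiplier for relative changes of the threshold. A solution of \eqref{PL} with bounded $\lambda$ satisfies \eqref{W2} with $\mu=\lambda|L\bs u|^2$, because $\lambda L\bs u\cdot L(\bs v-\bs u)\le\varphi\lambda|L\bs u|^2$.

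\begin{thm}\label{D}
Let Assumption \ref{gen} hold. For all $\bs f\in L^2(Q_T)^N$, $0\le\theta_0\in H^1(\Omega)$ and $\bs u_0\in\X$ with $|L\bs u_0|\le g(\theta_0)$, problem \eqref{PL} has a weak solution.
\end{thm}

\section{Applications with particular $\Omega$ and $L$}

\subsection{Superconducting cylinders}

Let $\Omega\subset\R^2$ be the smooth, simply connected section of a cylinder in a parallel field $h_e(t)$. The magnetic field is $u+h_e$, the current is $\bs j=(\partial_2u,-\partial_1u)$, the electric field is $\bs e=\mu_0\lambda\bs j$, and $f=-h_e'$. If $c$ is the specific heat per unit volume, then $\mu_0\theta/c$ is the excess of the temperature over that of the bath, $\kappa$ is the thermal diffusivity and $g(\theta)$ is the critical current $j_c$. For a linear law,
\[
\beta g_0r^2=\frac{\mu_0\,j_c\,|j_c'|\,r^2}{c}
\]
is the classical adiabatic stability parameter. In the next two corollaries Assumption \ref{law} holds, $\theta_0=0$ and $f=f(t)$ is bounded.

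\begin{coro}\label{convex}
Let $\Omega$ be convex, $\alpha r\ge\frac15$ and $|f|\le\kappa g_0\big(\frac12\min H+\frac1{200r}\big)$. If
\[
\beta g_0r^2\le\tfrac1{24},
\]
then \eqref{P} has a solution for every $T$ and every $u_0\in\K_{g_0}$, with $\lambda|\nabla u|\le2\kappa g_0$.
\end{coro}

\begin{proof}
Here $m_0\le(\frac16+\frac1{100})\kappa g_0$, which gives $M\le2\kappa g_0$ and the first condition in \eqref{stab}. The distance $\delta$ to $\partial\Omega$ is concave, so $\frac r\alpha+r\delta-\frac12\delta^2$ is a supersolution of the problem defining $Z$. Hence $Z\le\frac{11}2r^2$, and the second condition follows from $\frac{11}{24}<\frac12$.
\end{proof}

For a disc, $\Lambda_1r^2=5.78\ldots$ Thus, for a linear law, Corollary \ref{convex} and Theorem \ref{Cthm} determine the critical radius within a factor of $12$. For a slab of half-width $r$, the inequality $\beta g_0>\Lambda_1$ would read $\beta g_0r^2>\pi^2/4$, the usual flux jump criterion \cite{SB,MR}. The level $\lambda=\kappa$ in \eqref{bound} also has a physical meaning: $|\bs e|=\mu_0\kappa j_c$ is the field above which the linear analysis of \cite{RSGJ} predicts that an instability takes the form of fingers.

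\begin{coro}
Let $\Omega=s\Omega_1$, with $\Omega_1$, $g$, $\kappa$, $\alpha$ and $\|f\|_\infty$ fixed. If $s>0$ is small enough, then \eqref{P} has a solution for every $T$ and every $u_0\in\K_{g_0}$.
\end{coro}

\begin{proof}
The product $r\|H\|_\infty$ does not depend on $s$, so $M$ stays bounded as $s\to0$. Let $Y\ge0$ solve $-\Delta Y=1$ in $\Omega_1$, with $\partial_nY=-c_1$ and $c_1=|\Omega_1|/|\partial\Omega_1|$. By comparison, $Z(x)\le s^2Y(x/s)+c_1s/\alpha$. So $r\to0$ and $\|Z\|_\infty\to0$, and \eqref{stab} holds for small $s$.
\end{proof}

This justifies, for the nonlinear model, the stabilisation of a superconductor by fine subdivision.

\subsection{Curl constraint and thick fluids}

A nondecreasing law describes a superconductor in a peak-effect regime, or a suspension whose limiting shear rate grows with the temperature. Theorem \ref{D} applies in particular to the following operators, studied without dissipative heating in \cite{MRS} and \cite{RS26}.

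\begin{coro}
Let $\Omega$, $g$ and the data be as in Theorem \ref{D}. Problem \eqref{PL} has a weak solution in each of the cases
\begin{enumerate}
\item $d=3$, $L\bs u=\nabla\times\bs u$, and $\X$ the space of solenoidal fields in $H(\operatorname{curl};\Omega)$ with zero normal trace, or the one with zero tangential trace;
\item $L\bs u=\frac12(\nabla\bs u+\nabla\bs u^T)$ and $\X=\{\bs v\in H^1_0(\Omega)^d:\dv\bs v=0\}$.\qed
\end{enumerate}
\end{coro}

\section{The multiplier of the variational inequality}

The proof of Theorem \ref{B} reduces to the following one-dimensional fact. Its point is that nothing is assumed about the size of $j$.

\begin{lemma}\label{ode}
Let $c,\ell>0$ and $A,\eps_1\ge0$. On an interval $(0,l)$, let $j>0$ and $P$ be of class $\C^1$ and let $w$ be locally Lipschitz, with
\begin{equation}\label{sys}
(Pj)'=wj,\qquad w'\ge c\Big(\frac{j'}j\Big)^2-\eps_1.
\end{equation}
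Suppose that one of the following holds:

a) $l\le2\ell$ and $\varlimsup Pj\le0$ at both ends;

b) $l\le\ell$, $w(0+)\ge-A$ and $\varlimsup Pj\le0$ at $l$.

\noindent Then $P\le m\exp\sqrt{8m/c}$, where $m=A\ell+\frac12\eps_1\ell^2$.
\end{lemma}

\begin{proof}
The function $w(s)+\eps_1s$ is nondecreasing, so $w$ has one-sided limits in $[-\infty,\infty]$. Let $I=(s_1,s_2)$ be a component of $\{P>0\}$. As $Pj$ is positive in $I$ and tends to zero at $s_2$, we have $w(s_2-)\le0$. By \eqref{sys} and the Cauchy--Schwarz inequality,
\begin{equation}\label{osc}
c\Big(\operatorname*{osc}_I\log j\Big)^2\le|I|\big(\eps_1|I|-w(s_1+)\big).
\end{equation}

Suppose that a) holds or that $s_1>0$. Then $Pj$ also tends to zero at $s_1$, so $w(s_1+)\ge0$ and the right-hand side of \eqref{osc} is at most $4\eps_1\ell^2\le8m$. Let $s_0$ be a maximum point of $Pj$ in $I$. Since $w(s_0)=0$, we have $w\le\eps_1(s_0-s)$ to the left of $s_0$ and $w\ge-\eps_1(s-s_0)$ to the right. One end of $I$ is within distance $\ell$ of $s_0$. Integrating from that end, we get $Pj\le\frac12\eps_1\ell^2\sup_Ij$ in $I$.

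In the remaining case b) holds and $s_1=0$. The right-hand side of \eqref{osc} is at most $2m$. Moreover $w\ge-A-\eps_1s$, so that $(Pj)(s)=-\int_s^{s_2}wj\le m\sup_Ij$.

In both cases $P\le m\,\sup_Ij/\inf_Ij\le m\exp\sqrt{8m/c}$ in $I$.
\end{proof}

We recall what we need about transport rays. Let $u$ be a $1$-Lipschitz function on a smooth, complete, $d$-dimensional Riemannian manifold with Ricci curvature bounded below. A \emph{ray} is a maximal minimising geodesic arc, not reduced to a point, along which $u$ increases with unit speed. Let $\mathscr T$ be the union of the relative interiors of the rays. The following facts are proved in \cite{Kla}, building on \cite{EG} and \cite{FM}. See Section 2.1, Theorem 1.4 and Sections 3 and 4 of \cite{Kla}, where measures satisfying \eqref{ricci} are called $d$-curvature needles.
\begin{enumerate}
\item[(K1)] A point of $\mathscr T$ lies on only one ray. There $u$ is differentiable, and its gradient is the unit tangent to the ray.
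\item[(K2)] The end points of the rays form a set of measure zero.
\item[(K3)] The volume measure restricted to $\mathscr T$ has a disintegration $\int\operatorname{vol}_I\,d\mathfrak q(I)$ over the rays. For $\mathfrak q$-a.e. ray $I$, parametrised by arclength $\tau\mapsto x(\tau)$, we have $\operatorname{vol}_I=J(\tau)\,d\tau$, where $J$ is smooth and positive in the interior of $I$ and
\begin{equation}\label{ricci}
\frac{d^2}{d\tau^2}\log J+\frac1{d-1}\Big(\frac d{d\tau}\log J\Big)^2+\operatorname{Ric}(\dot x,\dot x)\le0.
\end{equation}
\end{enumerate}

\begin{prop}\label{smooth}
Theorem \ref{B} holds if, in addition, $\gamma\in\C^\infty(\overline Q_T)$ and $\partial_n\gamma=0$ on $\Sigma_T$.
\end{prop}

\begin{proof}
By \cite[Theorem 2.3 and Remark 2.2]{MRS}, applied with $L=\nabla$ and $\bs a=\bs b=\bs0$, there is $u\in H^1(0,T;L^2(\Omega))$ with $u(0)=u_0$ and $u(t)\in\K_{\gamma(t)}$ such that, for a.e. $t$,
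\begin{equation}\label{VI}
\int_\Omega\big(f(t)-\partial_tu(t)\big)\big(v-u(t)\big)\le0\qquad\forall v\in\K_{\gamma(t)}.
\end{equation}
The function $u$ is continuous in $\overline Q_T$, and $u(x,\cdot)$ is absolutely continuous for a.e. $x$. By Fubini's theorem, for a.e. $t$ the derivative $\partial_tu(x,t)$ exists in the classical sense for a.e. $x$. In Steps 1 to 4 we fix such a $t\in(0,T)$, at which also \eqref{VI} and the bounds for $f$ hold and $F=f(t)-\partial_tu(t)\in L^2(\Omega)$. We omit $t$ from the notation.

\smallskip
{\bf Step 1:} The rays

Extend $u$ by zero, and extend $\gamma$ to a smooth positive function on $\R^d$ which is constant outside a compact set. Let $\varrho$ be the distance of the metric $\gamma^2|dx|^2$. The elements of $\K_\gamma$ are the functions that are $1$-Lipschitz for $\varrho$ and vanish outside $\Omega$, so (K1)--(K3) apply to $u$.

If $u$ is differentiable at a point outside $\Omega$, its gradient there is zero, since $u$ vanishes on an exterior ball. Hence $\mathscr T\subset\Omega$. A ray has at most one end on $\partial\Omega$, because $u$ increases along it. Since $|u|\le r\gamma^*$, its Euclidean length $l$ is at most $2\ell$, and at most $\ell$ if one end is on $\partial\Omega$.

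We parametrise each ray by Euclidean arclength $s\in[0,l]$, in the direction of increasing $u$. A prime denotes $d/ds$, and $e=\nabla u/\gamma$ is the Euclidean unit tangent. As $d\tau=\gamma\,ds$ and the volume is $\gamma^ddx$, the Lebesgue measure on $\mathscr T$ disintegrates into the measures $j\,ds$, where $j=\gamma^{1-d}J$. We set $b=j'/j$.

\smallskip
{\bf Step 2:} The flux along a ray

By \eqref{VI}, $u$ maximises $\int_\Omega Fv$ over $\K_\gamma$. We use the Kantorovich--Rubinstein duality with $\partial\Omega$ as a free reservoir (see \cite{BB}; it is the usual duality in the space obtained by collapsing $\partial\Omega$ to a point). It gives a finite measure $\pi\ge0$ on $\overline\Omega\times\overline\Omega$, not charging $\partial\Omega\times\partial\Omega$, whose marginals restricted to $\Omega$ are $F^+dx$ and $F^-dx$, and such that
\[
u(x)-u(y)=\varrho(x,y)\qquad\text{for $\pi$-a.e. }(x,y).
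\]
The measures $F^\pm dx$ are mutually singular, so $x\ne y$ for $\pi$-a.e. pair. By (K2) and (K1), $\pi$-a.e. pair lies on a unique ray, and each of its two points belongs to $\mathscr T$ or to $\partial\Omega$. Let $[y,x]$ be the arc of this ray between them, and define a measure $\omega$, concentrated on $\mathscr T$, by
\[
\int\phi\,d\omega=\int\Big(\int_{[y,x]}\phi\,ds\Big)d\pi(x,y).
\]
For $v\in\C^1(\overline\Omega)$ vanishing on $\partial\Omega$,
\begin{equation}\label{omega}
\int_\Omega Fv=\int\big(v(x)-v(y)\big)d\pi=\int\nabla v\cdot e\,d\omega.
\end{equation}

Label the rays measurably, for instance by their midpoints. The image of $\pi$ in the set of rays is absolutely continuous with respect to $\mathfrak q$, because the marginals of $\pi$ in $\Omega$ are absolutely continuous. So we can write $\pi=\int\pi_I\,d\mathfrak q(I)$. By uniqueness of disintegrations, the marginals of $\pi_I$ in $\Omega$ are $F^\pm j\,ds$ for a.e. $I$. Then $\omega$ disintegrates into the measures $\Phi\,ds$, where, identifying the points of $I$ with their parameters,
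\[
\Phi(s)=\pi_I\{y<s<x\}=\pi_I\{y<s\}-\pi_I\{x\le s\}.
\]
Thus $\Phi$ is absolutely continuous, and
\begin{equation}\label{Phi}
\Phi'=-Fj,\qquad\Phi\to0\text{ at each end of $I$ that lies in }\Omega.
\end{equation}
In particular $\omega$ has a density, which we write as $\lambda\gamma$, with $\lambda=0$ outside $\mathscr T$ and $\lambda\gamma=\Phi/j$ on a.e. ray. By \eqref{omega}, $-\dv(\lambda\nabla u)=F$. By (K1), $|\nabla u|=\gamma$ where $\lambda>0$.

\smallskip
{\bf Step 3:} The differential inequality

On a.e. ray, set
\[
P=(\lambda-\kappa)\gamma=\frac\Phi j-\kappa\gamma,\qquad w=\partial_tu-f-\kappa(\gamma'+\gamma b).
\]
By \eqref{Phi}, $(Pj)'=wj$, and $\varlimsup Pj\le0$ at each end in $\Omega$. We now estimate $w'$.

For $s_1<s_2$, the constraint shows that the function
\[
t'\longmapsto u(x(s_2),t')-u(x(s_1),t')-\int_{s_1}^{s_2}\gamma(x(s),t')\,ds
\]
is nonpositive, and it vanishes at $t'=t$. Hence, whenever $\partial_tu$ exists at both points,
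\begin{equation}\label{ut}
\partial_tu(x(s_2))-\partial_tu(x(s_1))=\int_{s_1}^{s_2}\partial_t\gamma\,ds.
\end{equation}
On a.e. ray $\partial_tu$ exists for a.e. $s$. It therefore agrees a.e. with a smooth function of $s$ whose derivative is $\partial_t\gamma$. With this representative, $w$ is locally Lipschitz and $P$ is of class $\C^1$ in $(0,l)$.

Next we write \eqref{ricci} in Euclidean terms. With $\xi=\log\gamma$, the Ricci tensor of $e^{2\xi}|dx|^2$ is
\[
\operatorname{Ric}=-(d-2)\big(D^2\xi-\nabla\xi\otimes\nabla\xi\big)-\big(\Delta\xi+(d-2)|\nabla\xi|^2\big)\operatorname{Id}.
\]
The geodesic equation is $e'=\nabla\xi-\xi'e$, whence $\xi''=D^2\xi(e,e)+|\nabla\xi|^2-\xi'^2$ and
\[
-\operatorname{Ric}(e,e)=(d-2)\xi''+\Delta\xi.
\]
With $B=(\log J)'=b+(d-1)\xi'$, inequality \eqref{ricci} multiplied by $\gamma^2$ reads
\[
B'-\xi'B+\frac{B^2}{d-1}\le(d-2)\xi''+\Delta\xi,
\]
that is, $b'+\xi''+\xi'b+\frac{b^2}{d-1}\le\Delta\xi$. Since $\xi'^2\le|\nabla\xi|^2$, this gives
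\[
(\gamma'+\gamma b)'=\gamma\big(\xi''+\xi'^2+b'+\xi'b\big)\le\Delta\gamma-\frac{\gamma b^2}{d-1}.
\]
Together with \eqref{ut} and \eqref{super}, we obtain
\[
w'\ge\partial_t\gamma-\kappa\Delta\gamma-|\nabla f|+\frac{\kappa\gamma}{d-1}\,b^2\ge\frac{\kappa\gamma_*}{d-1}\,b^2-\eps-\|\nabla f\|_\infty.
\]
So \eqref{sys} holds with $c=\kappa\gamma_*/(d-1)$ and $\eps_1=\eps+\|\nabla f\|_\infty$.

\smallskip
{\bf Step 4:} Rays that reach the boundary

Consider the rays with $x(0)\in\partial\Omega$. The case $x(l)\in\partial\Omega$ reduces to this one by changing the signs of $u$ and $f$. Let $D=\varrho(\cdot,\partial\Omega)$. Along such a ray $D\ge u=\varrho(\cdot,x(0))\ge D$, so the ray is a geodesic normal to $\partial\Omega$.

In a collar $\{0\le D<\eta\}$ of $\overline\Omega$, the unit field $\nabla D/\gamma$ is smooth and equals $-n$ on $\partial\Omega$. The Lebesgue measure of the collar disintegrates along its integral curves, with densities whose logarithmic derivative is $\dv(\nabla D/\gamma)$. The rays under consideration which have $\varrho$-length greater than $\eta$ meet the collar in whole integral curves. By uniqueness of disintegrations, and letting $\eta\to0$ along a sequence, $b=\dv(\nabla D/\gamma)$ near $s=0$ on a.e. such ray. Therefore $b(0+)=-H$.

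Moreover $\gamma'(0)=-\partial_n\gamma=0$. Since $u(x(0),\cdot)\equiv0$, we may take $s_1=0$ in \eqref{ut}, so $\partial_tu\to0$ as $s\to0$. Consequently
\[
w(0+)=\kappa\gamma H-f\ge-A(\gamma_*,\gamma^*).
\]

\smallskip
{\bf Step 5:} Conclusion

Lemma \ref{ode} now applies on a.e. ray, and shows that $\lambda(t)$ satisfies \eqref{bound} for a.e. $t$. It remains to choose $\lambda$ measurable in $(x,t)$. Let $\overline\lambda(x,t)$ be the largest value allowed by \eqref{bound} if $|\nabla u|=\gamma$, and zero otherwise. The set
\[
\mathscr S=\big\{-\dv(\lambda\nabla u):\lambda\in L^\infty(Q_T),\ 0\le\lambda\le\overline\lambda\big\}
\]
is convex and weakly compact in $L^2(0,T;H^{-1}(\Omega))$. For $v\in L^2(0,T;H^1_0(\Omega))$, the previous steps give
\[
\int_{Q_T}(f-\partial_tu)v\le\int_{Q_T}\overline\lambda\,(\nabla u\cdot\nabla v)^+=\max_{S\in\mathscr S}\langle S,v\rangle.
\]
By the Hahn--Banach theorem, $f-\partial_tu\in\mathscr S$.
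\end{proof}

When $\lambda$ is bounded in \eqref{LM}, we have $\partial_tu\in L^\infty(0,T;H^{-1}(\Omega))$, so $u$ is an admissible test function. Two such solutions with the same data satisfy
\[
(\lambda_1\nabla u_1-\lambda_2\nabla u_2)\cdot\nabla(u_1-u_2)\ge0,
\]
and therefore $u_1=u_2$. They are also stable in the following sense.

\begin{lemma}\label{limit}
Let $(u_k,\lambda_k)$ solve \eqref{LM} with thresholds $\gamma_k$ and with $\{\lambda_k\}$ bounded in $L^\infty(Q_T)$. Suppose that $\gamma_k\to\gamma>0$ and $u_k(0)\to u_0$ uniformly. Then, for a subsequence, $u_k\to u$ uniformly, $\lambda_k\to\lambda$ weakly-$*$, and $(u,\lambda)$ solves \eqref{LM} with threshold $\gamma$.
\end{lemma}

\begin{proof}
The $u_k$ are uniformly Lipschitz in $x$, and $\{\partial_tu_k\}$ is bounded in $L^\infty(0,T;H^{-1}(\Omega))$. So $\{u_k\}$ is relatively compact in $\C(\overline Q_T)$. We may assume also that $\lambda_k\nabla u_k\to\sigma$ weakly-$*$. Then $|\nabla u|\le\gamma$, $|\sigma|\le\lambda\gamma$ and $\partial_tu-\dv\sigma=f$. The energy identities for $u_k$ and for $u$ give
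\[
\int_{Q_T}\lambda\gamma^2=\lim_k\int_{Q_T}\lambda_k|\nabla u_k|^2=\int_{Q_T}fu+\frac12\int_\Omega\big(u_0^2-u(T)^2\big)=\int_{Q_T}\sigma\cdot\nabla u.
\]
As $\sigma\cdot\nabla u\le|\sigma||\nabla u|\le\lambda\gamma^2$, both inequalities are equalities a.e. Hence $\sigma=\lambda\nabla u$, and $|\nabla u|=\gamma$ where $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $0<\delta<T$, let $p_\delta(x,y)$ be the Neumann heat kernel of $\Omega$ at time $\delta$, let $0\le\rho_\delta\in\C^\infty_c(0,\delta)$ have integral one, and set $a=1-\delta/T$. Define
\[
\gamma_\delta(x,t)=\int_{Q_T}\rho_\delta(t'-at)\,p_\delta(x,y)\,\gamma(y,t')\,dy\,dt'.
\]
Then $\gamma_\delta\in\C^\infty(\overline Q_T)$, $\partial_n\gamma_\delta=0$, $\gamma_*\le\gamma_\delta\le\gamma^*$, and $\gamma_\delta\to\gamma$ uniformly as $\delta\to0$. The kernel is an admissible test function in \eqref{super}, which yields $\partial_t\gamma_\delta-a\kappa\Delta\gamma_\delta\ge-\eps$.

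We apply Proposition \ref{smooth} with $a\kappa$ in place of $\kappa$, and with the initial datum $\frac{\gamma_*}{\gamma_*+\|\gamma_\delta-\gamma\|_\infty}u_0\in\K_{\gamma_\delta(0)}$. The bound \eqref{bound} depends continuously on $\kappa$, so Lemma \ref{limit} gives the result as $\delta\to0$.
\end{proof}

\section{Solutions of the quasi-variational problem}

\begin{proof}[Proof of Theorem \ref{A}]
We look for the heat source in the set
\[
\mathscr Q=\{q\in L^\infty(Q_T):0\le q\le g_0M\},
\]
which is convex, and compact and metrisable for the weak-$*$ topology. For $q\in\mathscr Q$, let $\theta_q$ solve
\[
\partial_t\theta-\kappa\Delta\theta=q\ \text{ in }Q_T,\qquad\partial_n\theta+\alpha\theta=0\ \text{ on }\Sigma_T,\qquad\theta(0)=\theta_0.
\]
It is the sum of a fixed function, continuous in $\overline Q_T$ and smooth for $t>0$, and of a function which depends linearly on $q$ and is bounded in $W^{2,1}_p(Q_T)$ for every $p<\infty$. So $q\mapsto\theta_q$ is continuous from $\mathscr Q$ into $\C(\overline Q_T)$. By the maximum principle and \eqref{stab},
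\[
0\le\theta_q\le\|\theta_0\|_\infty+\frac{g_0M}\kappa Z\le\frac{g_0}{2\beta}.
\]
Hence $\gamma_q=g(\theta_q)$ satisfies $\frac12g_0\le\gamma_q\le g_0$. If $g$ is smooth, then
\begin{equation}\label{chain}
\begin{aligned}
\partial_t\gamma_q-\kappa\Delta\gamma_q&=g'(\theta_q)\,q-\kappa g''(\theta_q)|\nabla\theta_q|^2\ge-\beta g_0M,\\
\partial_n\gamma_q&=-\alpha g'(\theta_q)\,\theta_q\ge0.
\end{aligned}
\end{equation}
In general, $g$ is a uniform limit on $[0,\frac{g_0}{2\beta}]$ of smooth, concave, nonincreasing, $\beta$-Lipschitz functions. So \eqref{super} holds with $\eps=\beta g_0M$.

We use Theorem \ref{B} with $\gamma_*=\frac12g_0$ and $\gamma^*=g_0$. Then $\ell=2r$ and, by the first condition in \eqref{stab},
\[
m=2rA\big(\tfrac{g_0}2,g_0\big)+2r^2\|\nabla f\|_\infty+2r^2\beta g_0M\le m_0.
\]
By \eqref{bound} and \eqref{M}, the set
\[
\mathscr F(q)=\big\{\lambda\gamma_q^2:(u,\lambda)\text{ solves \eqref{LM} with threshold }\gamma_q,\ \lambda\gamma_q\le M\big\}
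\]
is not empty. It is contained in $\mathscr Q$. It is convex, because $u$ is the same for all its elements. By Lemma \ref{limit} and the continuity of $q\mapsto\gamma_q$, the graph of $\mathscr F$ is closed. The Kakutani--Fan--Glicksberg theorem provides $q\in\mathscr F(q)$. For the corresponding pair, $q=\lambda\gamma_q^2=\lambda|\nabla u|^2$, so $(u,\lambda,\theta_q)$ is the required solution.
\end{proof}

\begin{rem}
Concavity was used only in \eqref{chain}. If $\theta_0=0$, parabolic regularity gives $|\nabla\theta_q|\le Cg_0M/\kappa$, with $C=C(\Omega,\alpha)$. The proof then applies to any nonincreasing law of class $\C^2$, with $\eps=\beta g_0M+C^2g_0^2M^2\kappa^{-1}\sup(g'')^+$, provided the first condition in \eqref{stab} is replaced by $12(d-1)\eps r^2\le\kappa g_0$.
\end{rem}

The nonexistence proof tests the three relations in \eqref{P} with functions built from the first eigenfunction, in the spirit of Kaplan's method \cite{Kap}.

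\begin{proof}[Proof of Theorem \ref{Cthm}]
Suppose that $(u,\lambda,\theta)$ is a solution. Fix $0<\eta<\min\{1,g_0,\beta\}$ so small that
\[
k:=\frac1{(g_0-\eta)(1-\eta)}<\frac{\beta-\eta}{\Lambda_1}.
\]
Since $\theta$ is continuous and $\theta(0)=0$, after reducing $T$ we have
\[
g_0-\eta\le g(\theta)\le g_0-(\beta-\eta)\theta\qquad\text{in }\overline Q_T.
\]

Let $\psi>0$ be a first Dirichlet eigenfunction. It is radial and decreasing, so $\nabla u_0\cdot\nabla\psi=g_0|\nabla\psi|$. The function $|\nabla\psi|$ is Lipschitz, it is smooth and positive in $\overline\Omega\setminus\{0\}$, and
\[
\Delta|\nabla\psi|=\Big(\frac{d-1}{|x|^2}-\Lambda_1\Big)|\nabla\psi|\in L^1(\Omega).
\]
Choose a smooth radial $\chi$, with $1-\eta\le\chi\le1$ and $\chi=1$ near the origin, such that $\varphi=\chi|\nabla\psi|$ satisfies $\partial_n\varphi+\alpha\varphi=0$. Then $-\Delta\varphi\le C\varphi$ for some $C>0$. By mollification near the origin, $\varphi$ is admissible in \eqref{heat}. Setting $Y(t)=\int_\Omega\theta(t)\varphi\ge0$, we get
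\[
\int_{Q_t}\lambda|\nabla u|^2\varphi\le Y(t)+\kappa C\int_0^tY.
\]
Where $\lambda>0$ we have $|\nabla u|\ge g_0-\eta$, so $\lambda\nabla u\cdot\nabla\psi\le k\lambda|\nabla u|^2\varphi$. Taking $v=\psi$ in \eqref{LM}, we obtain
\[
\int_\Omega(u(t)-u_0)\psi\ge tf\int_\Omega\psi-kY(t)-k\kappa C\int_0^tY.
\]
On the other hand, the constraint gives
\[
\Lambda_1\int_\Omega(u(t)-u_0)\psi=\int_\Omega\big(\nabla u(t)\cdot\nabla\psi-g_0|\nabla\psi|\big)\le-(\beta-\eta)Y(t).
\]
Therefore
\[
tf\int_\Omega\psi+\Big(\frac{\beta-\eta}{\Lambda_1}-k\Big)Y(t)\le k\kappa C\int_0^tY.
\]
Gronwall's lemma yields $Y\equiv0$, and then the same inequality contradicts $f>0$.
\end{proof}

\section{Weak solutions for nondecreasing thresholds}

We now have only $L^1$ estimates, so the approximate thresholds need not converge uniformly. We show instead that they are not too small on the set where the multiplier lives. The tool is the exponential regularisation in time. It is applied to the solution as in \cite[Lemma 5.2]{MRS}, and to the threshold as in the theory of parabolic equations with $L^1$ data \cite{Lan,Por}.

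\begin{proof}[Proof of Theorem \ref{D}]
Let $g^*=\sup g$.

\smallskip
{\bf Step 1:} The approximated problem

For $i\in\mathbb N$, consider
\begin{gather*}
\partial_t\bs u_i+L^*(\nu L\bs u_i+\bs\sigma_i)=\bs f\ \text{ in }\X',\qquad\bs\sigma_i=i\big(|L\bs u_i|-\gamma_i\big)^+\frac{L\bs u_i}{|L\bs u_i|},\qquad\gamma_i=g(\theta_i),\\
\partial_t\theta_i-\kappa\Delta\theta_i=q_i:=\gamma_i|\bs\sigma_i|+\nu|L\bs u_i|\min\{|L\bs u_i|,g^*\},
\end{gather*}
with the given initial and boundary conditions.

Replace $\gamma_i$ by $g(\vartheta)$, with $0\le\vartheta\in L^2(Q_T)$. The first equation then has a unique solution, by the theory of monotone operators, and $q_i$ is bounded in $L^2(Q_T)$ independently of $\vartheta$. The penalty is Lipschitz in the threshold and, being a Yosida approximation, cocoercive in $L\bs u_i$. So $\bs\sigma_i$, $\nu L\bs u_i$ and $q_i$ depend continuously on $\vartheta$ in $L^2(Q_T)$. Schauder's theorem gives a solution, with $0\le\theta_i\in L^2(0,T;H^1(\Omega))$ and $\partial_t\theta_i\in L^2(0,T;H^1(\Omega)')$.

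Since $\bs\sigma_i\cdot L\bs u_i=\gamma_i|\bs\sigma_i|+\frac1i|\bs\sigma_i|^2$, the energy identity gives
\[
\sup_t\int_\Omega|\bs u_i(t)|^2+\int_{Q_T}\Big(\nu|L\bs u_i|^2+\gamma_i|\bs\sigma_i|+\frac1i|\bs\sigma_i|^2\Big)\le C.
\]
So $\{q_i\}$ is bounded in $L^1(Q_T)$ and $(|L\bs u_i|-\gamma_i)^+\to0$ in $L^2(Q_T)$. By the estimates of Boccardo and Gallou\"et \cite{BG}, in which the Robin term has the good sign, $\{\theta_i\}$ is bounded in $L^p(0,T;W^{1,p}(\Omega))$ for $p<\frac{d+2}{d+1}$ and is relatively compact in $L^1(Q_T)$. Testing with $\theta_i\wedge K$ and with $\gamma_i$ shows that these two sequences are bounded in $L^2(0,T;H^1(\Omega))$, for each $K>0$.

Thus, for a subsequence, $\theta_i\to\theta$ a.e. and weakly in $L^p(0,T;W^{1,p}(\Omega))$, $\bs u_i\to\bs u$ weakly in $L^2(0,T;\X)$, and $\gamma_i|\bs\sigma_i|\to\mu$ weakly-$*$ as measures on $\overline Q_T$. With $\gamma=g(\theta)\in L^2(0,T;H^1(\Omega))$, we have $\gamma_i\to\gamma$ in $L^2(Q_T)$ and in $L^2(\Sigma_T)$, and $|L\bs u|\le\gamma$.

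\smallskip
{\bf Step 2:} A one-sided estimate for the thresholds

For $k\in\mathbb N$ define $\gamma^k$ and $\bs u^k$ by
\[
\partial_t\gamma^k=k(\gamma-\gamma^k),\quad\gamma^k(0)=g(\theta_0),\qquad\partial_t\bs u^k=k(\bs u-\bs u^k),\quad\bs u^k(0)=\bs u_0.
\]
Then $|L\bs u^k|\le\gamma^k\le g^*$, $\gamma^k\to\gamma$ in $L^2(0,T;H^1(\Omega))$ and $\bs u^k\to\bs u$ in $L^2(0,T;\X)$. We claim that
\begin{equation}\label{key}
\lim_k\varlimsup_i\int_{Q_T}|\bs\sigma_i|(\gamma^k-\gamma_i)^+=0.
\end{equation}

Fix $\eta>0$ and $K$ with $g(K)\ge g^*-\eta$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ in $(-\infty,\eta]$ and $\chi=1$ in $[2\eta,\infty)$. For $a\le g^*$ and $s\ge0$, set
\[
\Psi(a,s)=\int_s^\infty\chi\big(a-g(s')\big)\,ds'.
\]
The integrand vanishes for $s'\ge K$. The functions $\Psi$ and $\partial_a\Psi$ are bounded, continuous and nonnegative. Because $g$ is nondecreasing, both vanish when $a\le g(s)$.

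We test the heat equation with $z_i=\chi(\gamma^k-\gamma_i)=-\partial_s\Psi(\gamma^k,\theta_i)$. Using $\Psi(g(\theta_0),\theta_0)=0$ and $\nabla\theta_i\cdot\nabla\gamma_i\ge0$, we get
\begin{multline*}
\int_{Q_T}q_iz_i\le k\int_{Q_T}\partial_a\Psi(\gamma^k,\theta_i)(\gamma-\gamma^k)\\
+\kappa\int_{Q_T}\chi'(\gamma^k-\gamma_i)\nabla(\theta_i\wedge K)\cdot\nabla\gamma^k+\kappa\alpha K\int_{\Sigma_T}\chi(\gamma^k-\gamma_i).
\end{multline*}
As $i\to\infty$, each term on the right converges to the same expression with $\theta$ and $\gamma$. The first limit is nonpositive, since $\partial_a\Psi(\gamma^k,\theta)=0$ where $\gamma^k\le\gamma$. The other two tend to zero as $k\to\infty$, since $\chi$ vanishes near the origin. Finally, $|\bs\sigma_i|\le q_i/g(0)$ and $(\gamma^k-\gamma_i)^+\le2\eta+g^*z_i$. As $\eta$ is arbitrary, \eqref{key} follows.

\smallskip
{\bf Step 3:} Strong convergence

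We have $\bs\sigma_i\cdot L(\bs u_i-\bs u^k)\ge\frac1i|\bs\sigma_i|^2-|\bs\sigma_i|(\gamma^k-\gamma_i)^+$. Testing with $\bs u_i-\bs u^k$, we obtain
\begin{multline*}
\frac12\int_\Omega|\bs u_i(t)-\bs u^k(t)|^2+\int_{Q_t}\Big(\nu|L(\bs u_i-\bs u^k)|^2+\frac1i|\bs\sigma_i|^2\Big)\le\int_{Q_T}|\bs\sigma_i|(\gamma^k-\gamma_i)^+\\
+\int_{Q_t}\Big((\bs f-\partial_t\bs u^k)\cdot(\bs u_i-\bs u^k)-\nu L\bs u^k\cdot L(\bs u_i-\bs u^k)\Big).
\end{multline*}
As $i\to\infty$, the last integral converges uniformly in $t$ to the same expression with $\bs u$, and $-\partial_t\bs u^k\cdot(\bs u-\bs u^k)\le0$. By \eqref{key}, the supremum in $t$ of the left-hand side tends to zero when $i\to\infty$ and then $k\to\infty$. Therefore $\bs u_i\to\bs u$ in $\C([0,T];\HH)$, $\nu L\bs u_i\to\nu L\bs u$ in $L^2(Q_T)$ and $\frac1i|\bs\sigma_i|^2\to0$ in $L^1(Q_T)$. Passing to the limit in the heat equation and in the energy identity gives \eqref{W1} and \eqref{W3}.

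\smallskip
{\bf Step 4:} Conclusion

Let $(\bs v,\varphi)$ be as in \eqref{W2}, so that $1+\varphi\ge0$. Define $\bs v^k$ by $\partial_t\bs v^k=k(\bs v-\bs v^k)$ and $\bs v^k(0)=\bs0$. By the uniform continuity of $\varphi$, there are constants $\eta_k\to0$ with $|L\bs v^k|\le(1+\varphi)\gamma^k+\eta_k$. Hence
\[
\bs\sigma_i\cdot L(\bs v^k-\bs u_i)\le\varphi\,\gamma_i|\bs\sigma_i|+(1+\varphi)|\bs\sigma_i|(\gamma^k-\gamma_i)^++\eta_k|\bs\sigma_i|.
\]
We test with $\bs v^k-\bs u_i$ and let $i\to\infty$. By \eqref{key}, inequality \eqref{W2} holds with $\bs v^k$ in place of $\bs v$, up to an error which vanishes as $k\to\infty$.

Now $\bs v^k=\bs w^k-e^{-kt}\bs v(0)$, where $\bs w^k\to\bs v$ in $H^1(0,T;\HH)$. Since $\bs u$ is continuous at $t=0$,
\[
\int_{Q_T}\partial_t\bs v^k\cdot(\bs v^k-\bs u)+\frac12\int_\Omega|\bs u_0|^2\longrightarrow\int_{Q_T}\partial_t\bs v\cdot(\bs v-\bs u)+\frac12\int_\Omega|\bs v(0)-\bs u_0|^2.
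\]
Also $\bs v^k\to\bs v$ in $L^2(0,T;\X)$ and $\bs v^k(T)\to\bs v(T)$ in $\HH$. This proves \eqref{W2}.
\end{proof}

\end{document}
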